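# On the spectral fluctuations of scale-free spatial networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear eigenvalue statistics $\operatorname{Tr}f(A_n)$ of sparse random networks whose degree distribution has tail index $a>1$. For scale-free Gilbert graphs and hyperbolic random graphs, Hirsch, Nam and Otto conjectured that the spectral fluctuations are stable rather than Gaussian when the degrees have infinite variance. We show that the answer depends on the growth of $f$, and we locate the transition. If $f'$ grows at most like $|t|^{p-1}$ with $p<a$, then a central limit theorem holds at scale $\sqrt n$. In particular, the conjecture fails for Lipschitz test functions. If $p>a$ and the even part of $f$ is asymptotic to a nonzero multiple of $|t|^p$, then the limit is stable with index $2a/p$. At $p=a$, it is Gaussian at scale $\sqrt{n\log n}$. The results also cover geometric inhomogeneous random graphs and age-dependent random connection models in every dimension.

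***MSC Classification:*** 60D05, 60F05, 60B20, 05C80

## 1 Introduction

The eigenvalues of the adjacency matrix $A$ are among the standard summaries of a large network. Many quantities derived from them are *linear eigenvalue statistics* $\operatorname{Tr}f(A)$. Powers count closed walks, $f(t)=|t|$ gives the graph energy, and bump functions give smoothed histograms of the spectrum. To test such a statistic against a null model, one needs to know its fluctuations.

Realistic null models should have heavy-tailed degrees and many triangles. Both features arise when the vertices carry positions and weights. Examples are the hyperbolic random graph (Krioukov et al., 2010), the scale-free Gilbert graph (Hirsch, 2017), geometric inhomogeneous random graphs (Bringmann et al., 2019) and the age-dependent random connection model (ADRCM) of Gracar et al. (2019).

The existing fluctuation theory for spatial networks needs light tails. Building on the Erdős–Rényi case (Shcherbina and Tirozzi, 2010), Hirsch, Nam and Otto (2026) proved a central limit theorem (CLT) for random geometric graphs. The closest result to ours is due to Hirsch, Nam, Otto and Svane (2026), who treat weighted random connection models. For a polynomial of degree $m$, their CLT requires $6m$ moments of the weights. For twice weakly differentiable test functions, it requires an exponential moment.

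Hirsch, Nam and Otto (2026) also discuss scale-free Gilbert graphs and hyperbolic random graphs. For both, they conjecture that the fluctuations of the spectral measure are stable, and no longer normal, when the degree distribution has infinite second moment. Other statistics support this prediction. The CLT fails for isolated vertices in hyperbolic graphs (Fountoulakis and Yukich, 2020). Stable limits are known for edge counts (Hirsch and Juhasz, 2023) and for certain tree and clique counts (Hirsch and Owada, 2026; Hirsch, Owada and Tong, 2026).

Writing $a$ for the tail index of the degrees, our contributions are the following.

1. We prove a CLT for test functions of growth exponent $p<a$. For every $a>1$, it covers all Lipschitz functions, and it disproves the conjecture for this class.
2. We prove a stable limit law for $p>a$, unless the leading part of $f$ is odd. For $a<2$, this confirms the conjecture for all nonconstant polynomials of even degree.
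3. We show that the boundary case $p=a$ is Gaussian with a logarithmic correction.

Our starting point is the idea behind the stable limit theorem of Hirsch and Juhasz (2023) for the edge count of the ADRCM. They separate the hubs from the other vertices, discard the latter by a variance bound, and replace the contribution of each hub by a deterministic function of its mark. What remains is a sum of independent heavy-tailed variables.

An eigenvalue statistic is not a sum of local vertex contributions, so we apply this idea to add-one costs. It is well known that a hub of degree $D$ should act like a star, with eigenvalues $\pm\sqrt D$ (Mihail and Papadimitriou, 2002; Chung et al., 2003). In our models, however, the stars overlap, and the hubs may form a clique of polynomial size. Two deterministic estimates overcome this problem. Lemma 11 bounds $\operatorname{Tr}|A|^q$ by a sum over edges, and Lemma 14 compares the effect of inserting a vertex with that of adding a star.

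We also borrow several tools. We describe add-one costs by Krein's spectral shift function. Interlacing is known to give variance bounds for test functions of bounded variation (Bordenave et al., 2011), and Gaussian spectral fluctuations are known for heavy-tailed Wigner matrices (Benaych-Georges et al., 2014). We extend a CLT from a dense class of test functions by a variance bound, as do Shcherbina and Tirozzi (2010) and Hirsch, Nam and Otto (2026).

Section 2 states the results. Section 3 treats the case $p<a$, and Section 4 the case $p\ge a$. Section 5 checks our assumptions in the examples, and Section 6 lists remaining questions.

## 2 Model and main results

For each $n$, let $\mathbb X_n$ be a space of vertex types with a measure $m_n$ of total mass $n$. It is equipped with a measurable weight function $x\mapsto w_x\in[1,\infty)$ and a symmetric measurable function $\varphi_n\colon\mathbb X_n^2\to[0,1]$. The graph $G_n$ has a Poisson($n$) number of vertices, with iid types of law $m_n/n$. Given the types, vertices of types $x$ and $y$ are joined with probability $\varphi_n(x,y)$, independently over pairs. We write $G_n^M$ for the subgraph induced by the vertices of weight at most $M$, so that $G_n^\infty=G_n$.

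The expected number of neighbors of $x$ with weight at least $t$ is
$$\mu(x,t):=\int\varphi_n(x,y)\mathbf 1\{w_y\ge t\}\,m_n(\mathrm dy),$$
and $\mu(x):=\mu(x,1)$ is the expected degree. Let $N_H(G)$ be the number of injective homomorphisms from $H$ to $G$. We fix $a>1$, put $b:=\min\{a-1,1\}$, and use the following conditions.

**(A)** There is $C>0$ such that $m_n(w\ge t)\le Cnt^{-a}$ and $\mu(x,t)\le Cw_xt^{-b}$ for all $n$, $x$ and $t\ge1$.

**(B)** For every $K\ge1$ and every finite connected graph $H$, the sequence $n^{-1}\mathbb E N_H(G_n^K)$ converges to a finite limit.

**(C)** There is $c>0$ such that, whenever $t_n\to\infty$, $t_n=O(n^{1/a})$ and $\varepsilon>0$,
$$m_n(w>t_n)\sim cnt_n^{-a}\quad\text{and}\quad m_n\big(x: w_x>t_n,\ |\mu(x)/w_x-1|>\varepsilon\big)=o(nt_n^{-a}).$$

### 2.1 Examples

**Weighted random connection models.** The vertices form a unit-intensity Poisson process in a $d$-dimensional cube or torus of volume $n$. They carry iid marks $W>0$ with $\mathbb P(W>t)\sim c_0t^{-a}$, where $c_0>0$. Vertices at distance $r$ are joined with probability $\varphi(r^d/\kappa(W,W'))$. Here $\varphi\colon[0,\infty)\to[0,1]$ has a positive finite integral, and the symmetric kernel $\kappa>0$ satisfies
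$$\kappa(W,W')\le C(1\vee W)(1\vee W')^{a-b},\qquad \kappa_\infty(W'):=\lim_{W\to\infty}\kappa(W,W')/W>0.\tag{1}$$
This class contains the following models.

- The undirected *scale-free Gilbert graph* has $\varphi=\mathbf 1_{[0,1]}$, and $W$ is the $d$th power of a radius. The kernel is $W\vee W'$ or $(W^{1/d}+W'^{1/d})^d$.
- Geometric inhomogeneous random graphs have $\kappa=WW'$.
- The ADRCM with parameter $\gamma$ has $a=1/\gamma$ and $W=U^{-\gamma}$, where $U$ is the birth time. Its kernel is proportional to $(W\vee W')(W\wedge W')^{a-1}$.

**Hyperbolic random graphs.** Fix $\nu>0$ and let $R:=2\log(n/\nu)$. Place a Poisson($n$) number of iid points in the hyperbolic plane, with uniform angles and radial density proportional to $\sinh(ar/2)$ on $[0,R]$. Join two points if their distance is at most $R$. The usual radial parameter of this model is $a/2$.

**Proposition 1 (Examples).** *All these models satisfy (A), (B) and (C) for a suitable weight function.*

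### 2.2 Gaussian and stable limit theorems

For a finite graph $G$ with adjacency matrix $A$, put $L_f(G):=\operatorname{Tr}f(A)$. For $q>2$, let $\mathcal H_q$ be the space of locally absolutely continuous $f\colon\mathbb R\to\mathbb R$ with
$$\|f\|_q^2:=|f(0)|^2+\int_{\mathbb R}|f'(t)|^2(1+|t|)^{1-q}\,\mathrm dt<\infty .$$
If $|f'(t)|\le C(1+|t|)^{p-1}$ with $p\ge1$, then $f\in\mathcal H_q$ for all $q>2p$.

We call a connected graph $H$ *admissible* if, for some $K$, the expected number of induced copies of $H$ in $G_n^K$ is $\Omega(n)$.

**Theorem 2 (CLT for slowly growing test functions).** *Assume (A) and (B), and let $f\in\mathcal H_q$ for some $q\in(2,2a)$. Then $\sigma_f^2:=\lim_n n^{-1}\operatorname{Var}L_f(G_n)$ exists and is finite, and*
$$n^{-1/2}\big(L_f(G_n)-\mathbb EL_f(G_n)\big)\Rightarrow\mathcal N(0,\sigma_f^2).$$
*If $L_f(H)\ne0$ for some admissible $H$, then $\sigma_f^2>0$.*

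In the model of Hirsch, Nam, Otto and Svane (2026), the marks are at least $1$ and $\kappa\le CWW'$. There, (A) and (B) hold as soon as $\mathbb EW^a<\infty$; see Section 5. For polynomials of degree $m$, Theorem 2 therefore lowers the number of required moments from $6m$ to $m+\varepsilon$, although it gives no convergence rate. The next results show that the threshold $m$ is optimal for even $m$.

Consider locally absolutely continuous test functions with
$$|f'(t)|\le C(1+|t|)^{p-1}\quad\text{and}\quad\lim_{t\to\infty}\frac{f(t)+f(-t)}{t^p}=\theta\in\mathbb R.\tag{2}$$
For $\alpha\in(0,2)$, let $\mathcal S_\alpha$ be the stable random variable with
$$\log\mathbb Ee^{iu\mathcal S_\alpha}=\int_0^\infty\big(e^{iuy}-1-iuy\chi_\alpha(y)\big)\alpha y^{-\alpha-1}\,\mathrm dy.$$
Here $\chi_\alpha(y)$ equals $1$, $\mathbf 1\{y\le1\}$ or $0$ for $\alpha>1$, $\alpha=1$ or $\alpha<1$, respectively.

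**Theorem 3 (Stable limit law for rapidly growing test functions).** *Assume (A) and (C). Let $f$ satisfy (2) with $p>a$, and put $\alpha:=2a/p$. Then*
$$(cn)^{-1/\alpha}\big(L_f(G_n)-e_n\big)\Rightarrow\theta\,\mathcal S_\alpha,\qquad\text{where}\quad e_n:=\begin{cases}\mathbb EL_f(G_n),&\alpha>1,\\ \mathbb EL_f\big(G_n^{(cn)^{1/a}}\big),&\alpha=1,\\ 0,&\alpha<1.\end{cases}$$

**Theorem 4 (Boundary case).** *Assume (A) and (C), and let $f$ satisfy (2) with $p=a$. Then*
$$(cn\log n)^{-1/2}\big(L_f(G_n)-\mathbb EL_f(G_n)\big)\Rightarrow\mathcal N(0,\theta^2).$$

In scale-free Gilbert graphs and hyperbolic random graphs, sufficiently close vertices with marks in a compact range form a clique. Hence all complete graphs are admissible. The complete graph on $k+1$ vertices has $L_f=f(k)+kf(-1)$. We thus obtain the following answer to the conjecture.

**Corollary 5 (Degrees with infinite variance).** *Let $G_n$ be a scale-free Gilbert graph or a hyperbolic random graph with $1<a\le2$.*

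*(a) For every Lipschitz $f$, the statistic $L_f(G_n)$ is asymptotically normal at scale $\sqrt n$. The limit is nondegenerate if $f(k)+kf(-1)\neq0$ for some integer $k\ge0$, as is the case for the graph energy.*

*(b) For every polynomial $f$ of even degree $p>a$, the statistic $L_f(G_n)$ has a nondegenerate $(2a/p)$-stable limit at scale $n^{p/(2a)}$.*

## 3 Proof of Theorem 2 – CLT for slowly growing test functions

We assume (A) throughout Sections 3 and 4. Constants $C$ may change from line to line. They do not depend on $n$ or on truncation levels, unless a subscript says so.

By the Mecke formula (Last and Penrose, 2017, Theorem 4.4), the expectation of a sum over $k$-tuples of distinct vertices is obtained by inserting $k$ vertices and integrating their types against $m_n^k$. We also note that (A) gives, for $r>0$,
$$\int w^r\mathbf 1\{w\le M\}\,\mathrm dm_n\le Cn\Big(1+\int_1^Mt^{r-a-1}\,\mathrm dt\Big).\tag{3}$$

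For a function $F$ of a graph with vertex types, put $\Delta_vF(G):=F(G)-F(G-v)$. The next bound is a version of the Poincaré inequality of Last et al. (2021).

**Lemma 6 (Poincaré inequality).** *If $F(G_n)$ is square integrable, then $\operatorname{Var}F(G_n)\le2\,\mathbb E\sum_v|\Delta_vF(G_n)|^2$.*

*Proof.* Let $N$ be the number of vertices. Given $N$, generate $G_n$ from $N$ independent blocks. The $i$th block contains the type of vertex $i$ and the uniform variables deciding its edges to the vertices $j<i$. Since $G_n-i$ does not depend on this block, the Efron–Stein inequality gives $\operatorname{Var}(F\mid N)\le\mathbb E[\sum_i|\Delta_iF|^2\mid N]$.

For $g(N):=\mathbb E[F\mid N]$, the Poincaré inequality for the Poisson law gives $\operatorname{Var}g(N)\le\mathbb E[N|g(N)-g(N-1)|^2]$. Finally, $g(N)-g(N-1)=\mathbb E[\Delta_iF\mid N]$ for each $i\le N$, so Jensen's inequality finishes the proof. ∎

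To describe $\Delta_vL_f$, let $D_v$ be the degree of $v$ in a finite graph $G$, and let $\mathbf 1_v$ be the indicator vector of its neighbors. Let $A$ and $A_v$ be the adjacency matrices of $G$ and $G-v$. For $t>0$, define the *spectral shift function*
$$\xi_v(\pm t):=\#\{\text{eigenvalues of }\pm A\text{ above }t\}-\#\{\text{eigenvalues of }\pm A_v\text{ above }t\}.$$
We write $|G|$ for the number of vertices, and set
$$I_q(G):=\operatorname{Tr}|A|^q,\qquad J_q(v):=\int(1+|t|)^{q-1}\xi_v(t)\,\mathrm dt.$$

**Lemma 7 (Spectral shift).**

*(a) We have $\xi_v\in\{0,1\}$. For locally absolutely continuous $f$,*
$$\Delta_vL_f=f(0)+\int\operatorname{sgn}(t)f'(t)\xi_v(t)\,\mathrm dt,\qquad\text{and}\qquad\int|t|\,\xi_v(t)\,\mathrm dt=D_v.\tag{4}$$

*(b) For $q\ge2$, we have $\sum_v\int|t|^{q-1}\xi_v(t)\,\mathrm dt\le2I_q(G)$. Hence $\sum_vJ_q(v)\le C(|G|+I_q(G))$.*

*(c) Let $\operatorname{Im}z>0$ and $f_z(t):=\log(z-t)$, with the principal branch. Then $\Delta_vL_{f_z}=\log h_v(z)$, where*
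$$h_v(z):=1/\big((z-A)^{-1}\big)_{vv}=z-\mathbf 1_v^{\top}(z-A_v)^{-1}\mathbf 1_v.$$

*Proof.* **Part (a).** The first claim is Cauchy's interlacing theorem. Summing $f(\lambda)=f(0)+\int_0^\lambda f'$ over both spectra gives the first identity. The second is the case $f(t)=t^2$.

**Part (b).** Let $\tilde A$ be obtained from $A$ by setting row and column $v$ to zero. Since $A\mapsto\operatorname{Tr}|A|^q$ is convex,
$$q\int|t|^{q-1}\xi_v\,\mathrm dt=\operatorname{Tr}|A|^q-\operatorname{Tr}|\tilde A|^q\le q\operatorname{Tr}\big[\operatorname{sgn}(A)|A|^{q-1}(A-\tilde A)\big]=2q(|A|^q)_{vv}.$$
Now sum over $v$.

**Part (c).** The two expressions for $h_v$ agree by the Schur complement formula. By Cramer's rule, $h_v(z)=\det(z-A)/\det(z-A_v)=\exp(\Delta_vL_{f_z})$. The function $\operatorname{Im}f_z$ is increasing with values in $(0,\pi)$. Interlacing thus gives $\operatorname{Im}\Delta_vL_{f_z}\in(0,\pi)$, which identifies the branch. ∎

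The threshold $q=2a$ in Theorem 2 comes from the following estimate.

**Proposition 8 (Trace moments).**

*(a) There is $q_*>2a$ such that, for $q\in[2,q_*]$ and $M\in[1,\infty]$,*
$$\mathbb EI_q(G_n^M)\le Cn\Big(1+\int_1^Mt^{q/2-a-1}\,\mathrm dt\Big).$$

*(b) For every $q>2a$ and $K>0$, we have $\limsup_n n^{-q/(2a)}\,\mathbb EI_q\big(G_n^{Kn^{1/a}}\big)\le CK^{q/2-a}$.*

By (4) and the Cauchy–Schwarz inequality, $|\Delta_vL_f|^2\le\|f\|_q^2(1+J_q(v))$. Combining Lemma 6, Lemma 7(b) and Proposition 8(a), we get for $q\in(2,2a)$
$$\operatorname{Var}L_f(G_n^M)\le Cn\|f\|_q^2,\tag{5}$$
with $C$ independent of $f$ and of $M\in[1,\infty]$.

Call a sequence $(F_n)$ *regular* if $n^{-1}\operatorname{Var}F_n$ has a finite limit $\sigma^2$ and $n^{-1/2}(F_n-\mathbb EF_n)\Rightarrow\mathcal N(0,\sigma^2)$. Put $[F_n]:=\limsup_n(n^{-1}\operatorname{Var}F_n)^{1/2}$. A limit of regular sequences in this seminorm is regular. Indeed, the seminorm controls the differences of the normalized standard deviations and of the characteristic functions.

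**Proposition 9 (Bounded weights).** *Under the assumptions of Theorem 2, $L_f(G_n^K)$ is regular for every $K\ge1$.*

**Proposition 10 (Hubs are negligible).** *Under the same assumptions, $[L_f(G_n)-L_f(G_n^K)]\to0$ as $K\to\infty$.*

*Proof of Theorem 2, asymptotic normality.* By Propositions 9 and 10, the sequence $L_f(G_n)$ is a limit of regular sequences. Hence it is regular. ∎

It remains to establish the three propositions and the positivity of the variance.

### 3.1 Proof of the trace bound

We first bound $I_q$ by a sum over the ordered pairs $(u,v)$ of adjacent vertices. The proof is an instance of complex interpolation.

**Lemma 11 (Edge bound).** *Let $q\ge2$, and let $\omega(u,v)>0$ satisfy $\sum_{v:\,v\sim u}1/\omega(u,v)\le1$ for every $u$. Then*
$$I_q(G)\le\Sigma:=\sum_{(u,v):\,u\sim v}\big(\omega(u,v)\omega(v,u)\big)^{q/2-1}.$$

*Proof.* For $0\le\operatorname{Re}z\le1$, let $B(z)$ be the matrix with entries $(\omega(u,v)\omega(v,u))^{(qz-2)/4}$ for $u\sim v$, and zero otherwise. The function
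$$\Phi(z):=\operatorname{Tr}\big[B(z)\operatorname{sgn}(A)|A|^{q(1-z/2)}\big]$$
is bounded and analytic. Since $B(2/q)=A$, we have $\Phi(2/q)=I_q$.

If $\operatorname{Re}z=0$, then for all vectors $x,y$,
$$|x^*B(z)y|\le\Big(\sum_{u\sim v}\frac{|x_u|^2}{\omega(u,v)}\Big)^{1/2}\Big(\sum_{u\sim v}\frac{|y_v|^2}{\omega(v,u)}\Big)^{1/2}\le|x||y|.$$
Hence $|\Phi(z)|\le I_q$. If $\operatorname{Re}z=1$, the Cauchy–Schwarz inequality for the Hilbert–Schmidt norm gives $|\Phi(z)|\le(\Sigma I_q)^{1/2}$. The three-lines theorem now yields $I_q\le I_q^{1-2/q}(\Sigma I_q)^{1/q}$, which is the claim. ∎

*Proof of Proposition 8.* Put $s:=q/2-1$ and fix $\varepsilon\in(0,1)$. In $G_n^M$, let $r(u,v)$ be the number of neighbors of $u$ with weight at least $w_v$. Set
$$\omega(u,v):=(1+2/\varepsilon)\min\big\{D_u^\varepsilon\, r(u,v)^{1-\varepsilon},\ r(u,v)^{1+\varepsilon}\big\}.$$
The $j$th heaviest neighbor $v$ of $u$ has $r(u,v)\ge j$. Moreover, $\sum_{j\le D}D^{-\varepsilon}j^{\varepsilon-1}\le1/\varepsilon$ and $\sum_{j\ge1}j^{-1-\varepsilon}\le1+1/\varepsilon$. Hence Lemma 11 applies.

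By symmetry, it suffices to consider pairs with $w:=w_u\ge w':=w_v$. Insert two such vertices and condition on the edge between them. Then $D_u-1$, $r(u,v)-1$ and $r(v,u)-1$ are Poisson variables. By (A), their means are at most $Cw$, $Cww'^{-b}$ and $Cw'w^{-b}$. Note that $ww'^{-b}\ge1$. Hölder's inequality therefore gives
$$\mathbb E\big(\omega(u,v)\omega(v,u)\big)^s\le C\Big[w^\varepsilon\,(ww'^{-b})^{1-\varepsilon}\,(1+w'w^{-b})^{1+\varepsilon}\Big]^s.\tag{6}$$

**Edges with $w'\le w^b$.** Here the bracket is at most $Cw$. By the Mecke formula, these edges contribute at most $C\int w_x^s\mu(x)\mathbf 1\{w_x\le M\}\,m_n(\mathrm dx)$. By (3) with $r=s+1=q/2$, this contribution obeys the bounds in both (a) and (b).

**Edges with $w'>w^b$.** Such edges exist only if $b<1$, so that $b=a-1$. The bracket in (6) is at most
$$C(ww')^{1-b}w'^{\varepsilon}(w'/w)^{b\varepsilon}\le C(ww')^{1-b+\varepsilon}.$$
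Group the edges into classes with $w\in[2^i,2^{i+1})$ and $w'\in[2^j,2^{j+1})$. By (A), the expected size of class $(i,j)$ is at most $Cn2^{-(i+j)b}$. Its contribution is thus at most
$$Cn\,2^{(i+j)((1-b+\varepsilon)s-b)}.\tag{7}$$
For part (a), take $\varepsilon=b/2$. The exponent $(1-b/2)s-b$ is negative for $s\le b$, that is, for $q\le2a$. It remains negative up to some $q_*>2a$. Then (7) sums to $O(n)$, which proves (a).

For part (b), let $M=Kn^{1/a}$, so that there are $O(\log^2n)$ classes. If $2^{i+j}\le n$, then (7) is at most $C(n+n^{1-b+(1-b+\varepsilon)s})$.

If $2^{i+j}>n$, the expected class size is at most $Cn^{1-b}$. In this case, we bound the means of $r(u,v)-1$ and $r(v,u)-1$ by $Cnw'^{-a}$ and $Cnw^{-a}$. Both bounds are at least $CK^{-a}$. Hence the bracket in (6) may be replaced by
$$C_Kw^\varepsilon(nw'^{-a})^{1-\varepsilon}(nw^{-a})^{1+\varepsilon}\le C_Kw^\varepsilon n^2(ww')^{-a}\le C_Kn^{1-b+\varepsilon}.$$

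Altogether, the edges with $w'>w^b$ contribute at most $C_K\big(n+n^{(2-a)q/2+\varepsilon s}\big)\log^2n$. Since $q>2a$ and $2-a<1/a$, this is $o(n^{q/(2a)})$ for small $\varepsilon=\varepsilon(a,q)$. ∎

### 3.2 Proof of the truncation results

*Proof of Proposition 9.* We start with a polynomial $P$ and use cumulants, as in Liu and Privault (2024). Sorting closed walks by the graph that they trace out, we write $L_P$ as a finite linear combination of counts $N_H$ with $H$ connected.

For connected $H_1,\dots,H_r$, we have $\prod_iN_{H_i}=\sum_\pi N_{H_\pi}$. Here $\pi$ runs over the partitions of the disjoint union of the vertex sets in which no block contains two vertices of the same $H_i$, and $H_\pi$ is the simple quotient graph. By the Mecke formula, $\mathbb EN_{H_\pi}(G_n^K)$ factorizes over the components of $H_\pi$. The joint cumulant of $N_{H_1},\dots,N_{H_r}$ is therefore the sum of $\mathbb EN_{H_\pi}$ over those $\pi$ with $H_\pi$ connected.

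By (B), every cumulant of $L_P(G_n^K)$ converges after division by $n$. After scaling by $\sqrt n$, the cumulants of order at least three vanish in the limit. Hence $L_P(G_n^K)$ is regular.

To pass to $f$, apply Lemma 11 with $\omega(u,v)=D_u$. Together with the inequality of arithmetic and geometric means, it gives $I_{k+1}\le\sum_vD_v^k$ for $k\ge1$. Expanding the exponential and using Lemma 7(b), we obtain
$$\sum_v\int(e^{|t|}-1)\xi_v\,\mathrm dt\le2\sum_ve^{D_v},\qquad\text{and so}\qquad\sum_v\Big(1+\int e^{|t|}\xi_v\,\mathrm dt\Big)\le C\sum_ve^{D_v}.$$
A vertex of weight at most $K$ has a Poisson degree with mean at most $CK$. Thus Lemma 6, (4) and the Cauchy–Schwarz inequality yield, for $g=f-P$,
$$\operatorname{Var}L_g(G_n^K)\le C_Kn\Big(g(0)^2+\int g'(t)^2e^{-|t|}\,\mathrm dt\Big).$$
Polynomials are dense in $L^2(e^{-|t|}\mathrm dt)$, so $L_f(G_n^K)$ is a limit of regular sequences. ∎

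*Proof of Proposition 10.* In this proof, we allow complex test functions. The constants, the functions $f_z$ and their conjugates span a dense subspace of $\mathcal H_q$. Indeed, suppose that $g$ is orthogonal to all of them. Then $g(0)=0$, and the finite measure $g'(t)(1+|t|)^{1-q}\mathrm dt$ has vanishing Stieltjes transform off the real line. Hence $g=0$.

By (5), it therefore suffices to treat $f=1$ and $f=f_z$. Let $Z$ be the number of vertices of weight above $K$. Then $\operatorname{Var}Z=\mathbb EZ\le CnK^{-a}$, which settles the case $f=1$.

Now fix $z$. For $v\in G_n^K$, let $h_v$ and $h_v^K$ be the quantities from Lemma 7(c) in $G_n$ and $G_n^K$. Both have imaginary part at least $\operatorname{Im}z$ and modulus at most $C(1+D_v)$, where $D_v$ is the degree in $G_n$. Hence their logarithms have modulus at most $C\log(2+D_v)$, and this bound on $\log h_v$ also holds for $v\notin G_n^K$. Moreover,
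$$|\log h_v-\log h_v^K|\le C|h_v-h_v^K|\le C(1+D_v)^2\,|1/h_v-1/h_v^K|.$$

Pad the adjacency matrix of $G_n^K$ with zeros. It then differs from that of $G_n$ by a matrix of rank at most $2Z$. The difference of the two resolvents has rank at most $2Z$ and norm at most $2/\operatorname{Im}z$. Bounding its diagonal by its Hilbert–Schmidt norm gives $\sum_{v\in G_n^K}|1/h_v-1/h_v^K|^2\le CZ$.

Put $F:=L_{f_z}(G_n)-L_{f_z}(G_n^K)$, and split the vertices according to whether $D_v\le\ell$, where $\ell\ge1$. This gives
$$\sum_v|\Delta_vF|^2\le C\ell^4Z+C\sum_v\log^2(2+D_v)\mathbf 1\{D_v>\ell\}\le C\ell^4Z+C\ell^{-1/2}\sum_vD_v.$$
Since $\mathbb E\sum_vD_v\le Cn$, Lemma 6 yields $[F]^2\le C(\ell^4K^{-a}+\ell^{-1/2})$. Let $K\to\infty$ and then $\ell\to\infty$. ∎

### 3.3 Proof of variance positivity

We use an argument of Cramér–Rao type. The score is an innovation in the sense of Baddeley et al. (2008).

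*Proof of Theorem 2, positivity.* Let $H$ have $k$ vertices and be admissible at level $K$. For $\mathbf x\in\mathbb X_n^k$ with all weights at most $K$, let $k!\,\psi(\mathbf x)$ be the probability that vertices of these types induce a copy of $H$. For other $\mathbf x$, put $\psi(\mathbf x)=0$. Admissibility means that $\int\psi\,\mathrm dm_n^k=\Omega(n)$. Define
$$\lambda(\mathbf x,G):=\psi(\mathbf x)\prod_{i\le k}\prod_{v\in G}\big(1-\varphi_n(x_i,v)\big),\qquad\Lambda(G):=\int\lambda(\mathbf x,G)\,m_n^k(\mathrm d\mathbf x).$$
Then $\mathbb E\Lambda(G_n)\ge e^{-CkK}\int\psi\,\mathrm dm_n^k=\Omega(n)$.

Let $Q(G)$ count the components of $G$ that are isomorphic to $H$ and have all weights at most $K$. Put $Y:=Q-\Lambda$. Write $G\sqcup H_{\mathbf x}$ for $G$ with one more such component, of types $\mathbf x$. For $F\in\{1,L_f,Y\}$, the Mecke formula gives
$$\mathbb E[F(G_n)Y(G_n)]=\mathbb E\int\big(F(G_n\sqcup H_{\mathbf x})-F(G_n)\big)\lambda(\mathbf x,G_n)\,m_n^k(\mathrm d\mathbf x).$$
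The first two choices show that $\mathbb EY=0$ and $\operatorname{Cov}(L_f,Y)=L_f(H)\,\mathbb E\Lambda$. For $F=Y$, the increment is
$$1+\Lambda(G_n)-\Lambda(G_n\sqcup H_{\mathbf x})\le1+\sum_{i,j\le k}\int\psi(\mathbf y)\varphi_n(x_i,y_j)\,m_n^k(\mathrm d\mathbf y)\le C_K.$$
For the last step, bound $\psi$ by a sum over spanning trees and integrate out the leaves one by one. Thus $\mathbb EY^2\le C_K\mathbb E\Lambda$. By the Cauchy–Schwarz inequality, $\operatorname{Var}L_f(G_n)\ge L_f(H)^2\,\mathbb E\Lambda/C_K=\Omega(n)$. ∎

## 4 Proof of Theorems 3 and 4 – fluctuations driven by hubs

Assume (A), (C) and (2) with $p\ge a$. Let $B_n:=(cn)^{p/(2a)}$ if $p>a$, and $B_n:=(cn\log n)^{1/2}$ if $p=a$. Following the strategy of Hirsch and Juhasz (2023), we compare $L_f$ with a sum that depends only on the weights. Put
$$S^M:=\sum_{v\in G_n^M}w_v^{p/2},\qquad R^M:=L_f(G_n^M)-\theta S^M,\qquad M_K:=K(cn)^{1/a}.$$
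Since (C) holds along every sequence $t_n$, it holds uniformly over $t\in[\log n,M_K]$ for fixed $K$.

**Proposition 12 (The remainder is negligible).** *For every $K>0$, we have $\operatorname{Var}R^{M_K}=o(B_n^2)$.*

**Lemma 13 (Centering).**

*(a) If $p<2a$, then $\mathbb E|R^\infty-R^M|\le CnM^{p/2-a}$ for all $M\ge1$.*

*(b) If $p>2a$, then $\limsup_nB_n^{-1}\mathbb E|R^{M_K}|\le CK^{p/2-a}$ for all $K>0$.*

We first deduce the two theorems from these statements.

*Proof of Theorems 3 and 4.* Fix $K>0$. With probability bounded away from zero, no weight exceeds $M_{K\wedge1}$, and then $R^{M_K}=R^{M_1}$. By Proposition 12, both variables are within $o(B_n)$ of their means with high probability. Hence
$$\mathbb ER^{M_K}=\mathbb ER^{M_1}+o(B_n).\tag{8}$$
Since $\mathbb P(R^\infty\ne R^{M_K})\le CK^{-a}$ and $K$ is arbitrary, $(R^\infty-\mathbb ER^{M_1})/B_n\to0$ in probability.

If $p<2a$, then (8) and Lemma 13(a) with $K\to\infty$ give $\mathbb ER^{M_1}=\mathbb ER^\infty+o(B_n)$. If $p>2a$, then (8) and Lemma 13(b) with $K\to0$ give $\mathbb ER^{M_1}=o(B_n)$. Setting $e_n:=\mathbb EL_f(G_n)$ also for $p=a$, we conclude that
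$$L_f(G_n)-e_n=\theta(S^\infty-e_n')+o_{\mathbb P}(B_n).\tag{9}$$
Here $e_n'$ equals $\mathbb ES^\infty$, $\mathbb ES^{M_1}$ or $0$ for $p<2a$, $p=2a$ or $p>2a$, respectively.

**Case $p>a$.** Let $\nu_n$ be the image of $m_n$ under $x\mapsto w_x^{p/2}/B_n$. The characteristic function of $(S^\infty-e_n')/B_n$ is
$$\exp\int\big(e^{iuy}-1-iuy\chi_\alpha(y)\big)\,\nu_n(\mathrm dy).$$
For every $y>0$, conditions (C) and (A) give $\nu_n((y,\infty))\to y^{-\alpha}$ and $\nu_n((y,\infty))\le Cy^{-\alpha}$. The first property gives convergence of the integral over compact subintervals of $(0,\infty)$. The second makes the contributions near $0$ and $\infty$ uniformly small. Together with (9), this proves Theorem 3.

**Case $p=a$.** By (A), $\mathbb E|S^\infty-S^{M_1}|\le CnM_1^{-a/2}=o(B_n)$. The compound Poisson variable $S^{M_1}$ has jumps of size at most $\sqrt{cn}=o(B_n)$. Its variance is
$$\int_0^{M_1}at^{a-1}m_n(t<w\le M_1)\,\mathrm dt\sim cna\log M_1\sim B_n^2,$$
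because the range $t\le\log n$ contributes only $O(n\log\log n)$. Thus the cumulants of $S^{M_1}/B_n$ of order at least three tend to zero, and its variance tends to one. Together with (9), this proves Theorem 4. ∎

*Proof of Lemma 13.* **Part (a).** Let $N_M^\pm(t)$ count the eigenvalues $\lambda$ of $G_n^M$ with $\pm\lambda>t>0$. By interlacing, $N_{2M}^\pm(t)-N_M^\pm(t)$ lies between zero and the number of vertices of weight above $M$. It is also at most $t^{-q_*}I_{q_*}(G_n^{2M})$. By Proposition 8(a), its mean is therefore at most $CnM^{-a}\min\{1,(\sqrt M/t)^{q_*}\}$. Integrating against $|f'|$ as in (4) and using $q_*>p$, we get
$$\mathbb E|L_f(G_n^{2M})-L_f(G_n^M)|\le CnM^{p/2-a}.$$
By (A), the same bound holds for $\mathbb E|S^{2M}-S^M|$. Now sum over $M,2M,4M,\dots$

**Part (b).** We have $|R^M|\le C(|G_n|+I_p(G_n^M)+S^M)$. Apply Proposition 8(b) and (3). ∎

It remains to prove Proposition 12. The center of a star with $D$ leaves has spectral shift function $\mathbf 1\{|t|\le\sqrt D\}$ almost everywhere. We show that any vertex whose neighbors mostly lie in sparse regions behaves in nearly the same way.

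For $\ell\ge1$, call a neighbor $u$ of $v$ *bad* if, in $G-v$, either $u$ or one of its neighbors has degree above $\ell$. Let $\beta_v$ be the number of bad neighbors of $v$.

**Lemma 14 (Star approximation).** *Let $D:=D_v\ge1$ and $E_v:=\{t:\xi_v(t)\ne\mathbf 1\{|t|\le\sqrt D\}\}$. Then*
$$\int_{E_v}|t|\,\mathrm dt\le12\sqrt{D(\beta_v+\ell^2)}.$$

*Proof.* Put $\zeta(s):=\mathbf 1\{|s|\le1\}-\xi_v(\sqrt Ds)$ and $h:=h_v(i\sqrt D)/\sqrt D$. Taking real parts in Lemma 7(c) and using (4), we get
$$\eta:=\log2-\log|h|=\int\frac{|s|}{1+s^2}\,\zeta(s)\,\mathrm ds.$$
The second identity in (4) says that $\int|s|\zeta(s)\,\mathrm ds=0$. We subtract half of this integral. Since $\zeta\ge0$ on $[-1,1]$ and $\zeta\le0$ elsewhere,
$$\eta=\int\frac{|1-s^2|}{2(1+s^2)}\,|s|\,|\zeta(s)|\,\mathrm ds.\tag{10}$$

Next, we bound $\eta$. Put $e:=\mathbf 1_v/\sqrt D$ and $\hat A:=A_v/\sqrt D$. By Lemma 7(c),
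$$\operatorname{Im}h=1+e^\top(1+\hat A^2)^{-1}e=2-\delta,\qquad\delta:=e^\top\hat A^2(1+\hat A^2)^{-1}e\in[0,1].$$
Hence $\eta\le-\log(1-\delta/2)\le\delta\le1$.

Write $e=e_1+e_2$, where $e_2$ is the restriction of $e$ to the bad neighbors. On $e_1$, the matrix $A_v$ acts as the adjacency matrix of the subgraph of $G-v$ induced by the vertices of degree at most $\ell$. That matrix has norm at most $\ell$. Therefore
$$\eta\le\delta\le2|\hat Ae_1|^2+2|e_2|^2\le2(\ell^2+\beta_v)/D.$$

Finally, let $r\in(0,1]$. Where $||s|-1|\ge r$, the fraction in (10) is at least $r/4$. On the remaining set, $|s|$ integrates to $4r$. Thus $\int|s||\zeta(s)|\,\mathrm ds\le4r+4\eta/r$, and optimizing over $r$ gives the bound $8\sqrt\eta$. The substitution $t=\sqrt Ds$ finishes the proof. ∎

*Proof of Proposition 12.* We work in $G_n^M$ with $M=M_K$. Put $f_*(D):=f(\sqrt D)+f(-\sqrt D)-f(0)$, which is the add-one cost of the center of a star with $D$ leaves.

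**Comparison with a star.** Let $T\ge1$ and $D_v\ge1$. By (2) and (4),
$$|\Delta_vL_f-f_*(D_v)|\le C(T\sqrt{D_v})^{p-1}|E_v|+C\int_{|t|>T\sqrt{D_v}}(1+|t|)^{p-1}\xi_v(t)\,\mathrm dt,$$
where the Lebesgue measure of $E_v$ satisfies $|E_v|^2\le4\int_{E_v}|t|\,\mathrm dt$. By the Cauchy–Schwarz inequality and (4), the square of the last integral in the display is at most
$$J_{2p}(v)\int_{|t|>T\sqrt{D_v}}\frac{\xi_v(t)}{|t|}\,\mathrm dt\le\frac{J_{2p}(v)}{T^2D_v}\int|t|\,\xi_v(t)\,\mathrm dt=\frac{J_{2p}(v)}{T^2}.$$
Lemma 14 now yields, for any choice of $\ell$,
$$\big(\Delta_vL_f-f_*(D_v)\big)^2\le CT^{2p-2}D_v^{p-1/2}(\beta_v+\ell^2)^{1/2}+CT^{-2}J_{2p}(v).\tag{11}$$
This also holds for $D_v=0$, since then the left side vanishes.

**Bad neighbors.** Insert a vertex $v$ of type $x$ and weight $w$, and choose $\ell:=w^{1/4}$. Whether a potential neighbor $y$ is bad is determined by the graph without $v$. If $y$ is bad, then one of three things happens:

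- $y$ has degree above $\ell$;
- $y$ has a neighbor of weight at least $\sqrt\ell$;
- $y$ has a neighbor of weight below $\sqrt\ell$ and degree above $\ell$.

For $w_y<\ell^{b/4}$, condition (A), the Mecke formula and Markov's inequality bound the total probability of these events by
$$C\ell^{b/4}\big(\ell^{-1}+\ell^{-b/2}+\ell^{-1/2}\big)\le C\ell^{-b/4}.$$
Hence $\mathbb E\beta_v\le\mu(x,\ell^{b/4})+C\ell^{-b/4}\mu(x)\le Cw^{1-b^2/16}$. The same bound holds for $\ell^2=\sqrt w$. Since $D_v$ is Poisson with mean at most $Cw$, the Cauchy–Schwarz inequality gives
$$\mathbb E\big[D_v^{p-1/2}(\beta_v+\ell^2)^{1/2}\big]\le Cw^{p-b^2/32}.\tag{12}$$

**Variance bound.** We have $\Delta_vR^M=\Delta_vL_f-\theta w_v^{p/2}$ for $v\in G_n^M$. Let $D_x$ be the degree of an inserted vertex of type $x$. Lemma 6, Lemma 7(b), (11) and (12) give
$$\begin{aligned}\operatorname{Var}R^M\le{}&CT^{2p-2}\int_{w\le M}w^{p-b^2/32}\,\mathrm dm_n+CT^{-2}\big(n+\mathbb EI_{2p}(G_n^M)\big)\\&+4\int_{w_x\le M}\mathbb E\big(f_*(D_x)-\theta w_x^{p/2}\big)^2\,m_n(\mathrm dx).\end{aligned}\tag{13}$$
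By (3),
$$\int_{w\le M}w^p\,\mathrm dm_n\le C_KB_n^2\qquad\text{and}\qquad\int_{w\le\log n}w^p\,\mathrm dm_n=o(B_n^2).\tag{14}$$
Splitting at $w=\log n$ shows that the first term in (13) is $o(B_n^2)$ for fixed $T$. The second is at most $C_KT^{-2}B_n^2$, by part (a) of Proposition 8 if $p=a$ and by part (b) if $p>a$.

In the third term, the integrand is at most $Cw_x^p$. By (14), we may therefore ignore the types with $w_x\le\log n$. Fix $\varepsilon\in(0,1/2)$, and let $\mathcal E$ be the set of remaining types with $|\mu(x)/w_x-1|>\varepsilon$. By (C), $m_n(\mathcal E\cap\{w>t\})=o(nt^{-a})$ uniformly over $t\in[\log n,M]$. Integrating this tail bound gives $\int_{\mathcal E}w^p\,\mathrm dm_n=o(B_n^2)$.

For all other types, $D_x$ is Poisson with mean between $\mu(x)-Cw_xM^{-b}$ and $\mu(x)$. This mean differs from $w_x>\log n$ by at most $(\varepsilon+o(1))w_x$. By (2), $f_*(D)=(\theta+o(1))D^{p/2}$ as $D\to\infty$. A Poisson variable divided by its mean tends to one in every $L^r$ as the mean grows. Hence the integrand is at most $(C\varepsilon^2+o(1))w_x^p$, uniformly over these types.

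Altogether, $\limsup_nB_n^{-2}\operatorname{Var}R^M\le C_K(T^{-2}+\varepsilon^2)$. Let $T\to\infty$ and $\varepsilon\to0$. ∎

## 5 Proof of Proposition 1 – verification of the examples

*Proof for weighted random connection models.* Let $V_d$ be the volume of the unit ball, so that $\int_{\mathbb R^d}\varphi(|y|^d/\kappa)\,\mathrm dy=\kappa V_d\int\varphi$. Put $\rho:=V_d\,\mathbb E\kappa_\infty(W)\int\varphi$, which is finite by (1), and $w:=1\vee\rho W$. The tail conditions on $w$ hold with $c=c_0\rho^a$. By (1),
$$\mu(x,t)\le Cw_x\,\mathbb E\big[w^{a-b}\mathbf 1\{w\ge t\}\big]\le Cw_xt^{-b},$$
which proves (A).

For (B), write $\mathbb EN_H(G_n^K)$ by the Mecke formula, and use positions relative to one vertex of $H$. After division by $n$, the integrand converges pointwise. It is dominated by the product of the connection probabilities along a spanning tree, which is integrable. Thus (B) follows by dominated convergence. The proofs of (A) and (B) use only the upper bounds on $\kappa$ and on the tail of $W$, and they work equally for $w=1\vee W$.

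For (C), fix $\delta>0$. Among the types with $w_x>t_n$, all but a fraction $O(\delta)$ have $w_x\le t_n/\delta=o(n)$ and lie at distance at least $\delta n^{1/d}$ from the boundary. For such a type with mark $W$,
$$V_d\,\mathbb E\Big[\kappa(W,W')\int_0^{\delta^dn/\kappa(W,W')}\varphi\Big]\le\mu(x)\le V_d\,\mathbb E[\kappa(W,W')]\int\varphi,$$
where the expectations are over an independent mark $W'$. By (1) and dominated convergence, $\mu(x)/W\to\rho$ uniformly over these types. Letting $\delta\to0$ gives (C). ∎

*Proof for hyperbolic random graphs.* Give a point at radius $r$ the mark $W:=e^{(R-r)/2}$. For $r=R-2\log t\in[0,R]$,
$$\mathbb P(W\ge t)=t^{-a}\Big(\frac{1-e^{-ar/2}}{1-e^{-aR/2}}\Big)^2.$$
This is at most $t^{-a}$, and it is asymptotic to $t^{-a}$ if $t=o(n)$. Moreover, the density of $W$ converges locally uniformly to $at^{-a-1}$ on $[1,\infty)$.

By the hyperbolic law of cosines, points at radii $r,r'$ are adjacent exactly when their angular distance is at most $\vartheta\in[0,\pi]$, where
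$$\sin^2(\vartheta/2)=\min\Big\{1,\frac{\cosh R-\cosh(r-r')}{2\sinh r\sinh r'}\Big\}.$$
Note that $e^{R-r-r'}=(\nu WW'/n)^2$. For $r,r'\ge1$, this gives $n\vartheta/\pi\le CWW'$. If $r<1$ or $r'<1$, the same bound holds because $WW'\ge e^{-1/2}n/\nu$. If $WW'=o(n)$, then $r$, $r'$ and $R-|r-r'|$ all diverge, so that $n\vartheta/\pi\sim2\nu WW'/\pi$.

Put $\rho:=2\nu a/(\pi(a-1))$ and $w:=1\vee\rho W$. We have $\mu(x,t)=\mathbb E[(n\vartheta/\pi)\mathbf 1\{w'\ge t\}]$, so the upper bound on $\vartheta$ gives (A). The marks are uniformly integrable, and their mean tends to $a/(a-1)$. Hence $\mu(x)/W\to\rho$ whenever $W=o(n)$. As above, this gives (C) with $c=\rho^a$.

Finally, rescale the circle of angles to length $n$. Vertices with bounded marks are then adjacent up to distance $(1+o(1))\nu WW'/\pi$. Thus (B) follows from the Mecke formula and bounded convergence. ∎

## 6 Conclusion and outlook

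A hub of weight $w$ changes $\operatorname{Tr}f(A_n)$ by about $f(\sqrt w)+f(-\sqrt w)-f(0)$. For test functions satisfying (2) with $\theta\neq0$, the tail of this quantity determines the limit law. The second moment of the degree distribution marks the transition only for test functions of quadratic growth. For Lipschitz test functions, the fluctuations are Gaussian at every tail index $a>1$.

Several questions remain. If $p\ge a$ and $\theta=0$, as for polynomials of odd degree $p$, Theorems 3 and 4 show only that the fluctuations are $o(B_n)$. The case $f(t)=t^3$ is the triangle count, and we expect the exact order to depend on the geometry. We have also not addressed convergence rates or models with a fixed number of vertices. Finally, inserting a hub changes the graph Laplacian by a matrix of large rank, so its spectrum may have stable fluctuations even for bounded test functions.
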